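\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\de{\delta}
\def\be{\beta}
\def\la{\lambda}
\def\var{\varphi}
\def\Om{\Omega}
\def\dm{\,d\mathfrak m}
\newcommand\sing{\operatorname{sing}}
\newcommand\Vol{\operatorname{Vol}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Stable fractional harmonic maps]{Higher global regularity for stable fractional harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a minimizing $s$-harmonic map into $\S^{d-1}$. He, Xiang and Zheng showed that $\nabla u\in L^p_{\rm loc}$ for $p<2$, and later reached weak $L^2$. For every $s\in(0,1)$ we raise the exponent $2$ to $3$ if $d=3$, to $4$ if $d\ge4$, and to an explicit integer $n_*(s)\in\{4,5,6,7\}$ if $d\ge15$. The codimension of the singular set improves in the same way, which answers a question of Millot, Pegon and Schikorra. Except when $(d,s)=(3,1/2)$, the results hold for all stable stationary maps. In that class the exponents are optimal for $d=3$, $d=4$ and $d\ge 15$.
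\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Fractional harmonic maps were introduced by Da Lio and Rivi\`ere \cite{DR}. We work in the setting of Millot--Sire \cite{MS} and Millot--Pegon--Schikorra \cite{MPS}. For $s\in(0,1)$ and a bounded open set $\Om\subset\R^m$, put
\[
\E_s(u,\Om)=\frac{\gamma_{m,s}}4\iint_{\R^{2m}\setminus(\Om^c\times\Om^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{m+2s}}\,dx\,dy,
\qquad \gamma_{m,s}=\frac{s4^s\,\Gamma(\frac m2+s)}{\pi^{m/2}\,\Gamma(1-s)}.
\]
The maps $u:\R^m\to\S^{d-1}$ of finite energy form the space $\widehat H^s(\Om,\S^{d-1})$, and those of energy less than $\Lambda$ form $\widehat H^s_\Lambda(\Om,\S^{d-1})$. Let $\T(\Om)$ be the space of bounded functions in $H^s(\R^m)$ with compact support in $\Om$.

\begin{definition}
Let $u\in\widehat H^s(\Om,\S^{d-1})$. For $\phi\in\T(\Om)$ with $\phi\cdot u=0$, set $u_t=(u+t\phi)/|u+t\phi|$. The map $u$ is weakly $s$-harmonic if $\frac d{dt}\big|_{t=0}\E_s(u_t,\Om)=0$ for all such $\phi$. A weakly $s$-harmonic map is
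\begin{enumerate}
\item stable if $\frac{d^2}{dt^2}\big|_{t=0}\E_s(u_t,\Om)\ge0$ for all such $\phi$;
\item stationary if it is also critical under compactly supported variations of the domain;
\item minimizing if no sphere-valued map that agrees with $u$ outside a compact subset of $\Om$ has smaller energy.
\end{enumerate}
\end{definition}

Minimizing maps are stable and stationary. By \cite{MPS}, a minimizer is smooth outside a relatively closed set $\sing(u)$ of codimension at least $2$. For $s=1/2$ and $d\ge3$, Millot and Pegon \cite{MP} obtained codimension $3$. In \cite[Remark 1.7]{MPS} it is asked whether this gain survives for $s\neq1/2$.

Global estimates are due to He, Xiang and Zheng. They are expressed through the regularity scale
\[
r_u(x)=\sup\Big\{0<r\le1:\ r\sup_{D_r(x)}|\nabla u|\le1\Big\},\qquad \mathcal B_r(u)=\{x:r_u(x)<r\},
\]
where $r_u=0$ on $\sing(u)$.

\begin{theorem}[\cite{HXZ1,HXZ2}]\label{thm:old}
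Let $u$ be stationary with $s>1/2$, or minimizing with $s\le1/2$. Then $|\nabla u|$ and $r_u^{-1}$ are locally in $L^p$ for all $p<2$, and locally in $L^{2,\infty}$ if $s\ne1/2$. For minimizers with $s=1/2$ and $d\ge3$, they are locally in $L^p$ for all $p<3$.
\end{theorem}

The $L^p$ bounds, from \cite{HXZ1}, use the method of Cheeger--Naber \cite{CN}. The endpoint bound, from \cite{HXZ2}, uses that of Naber--Valtorta \cite{NV}. When $s>1/2$, the planar vortex $x/|x|$ is stationary in every sphere \cite[Remark 1.6]{MPS}. So stationarity alone cannot give an exponent above $2$.

For classical harmonic maps, stability gives much more. After the work of Schoen--Uhlenbeck \cite{SU}, Hong--Wang \cite{HW} and Lin--Wang \cite{LW}, X.~Li \cite{Li} proved that for $d\ge4$ the singular set of a stable stationary harmonic map into $\S^{d-1}$ has codimension at least $\min\{d,7\}$. The number $7$ is the first dimension in which the equator map is minimizing \cite{JK}.

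\subsection{Main results}
For $n\ge2$ define
\begin{equation}\label{eq:Hmu}
H=H(n,s)=4^s\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2},\qquad
\mu_1=\mu_1(n,s)=4^s\frac{\Gamma(\frac12+s)\,\Gamma(\frac{n+1}2)}{\Gamma(\frac12)\,\Gamma(\frac{n+1}2-s)}.
\end{equation}
The first number is the best constant in the fractional Hardy inequality on $\R^n$. The second satisfies $(-\Delta)^s(x/|x|)=\mu_1|x|^{-2s}x/|x|$. The fractional counterpart of the number $7$ is
\[
n_*(s)=\min\{n\ge2:\ \mu_1(n,s)\le H(n,s)\}.
\]
By Lemma \ref{lem:thresholds}, $n_*$ takes the values $4,5,6,7$ on four consecutive intervals $(0,s_4]$, $(s_4,s_5]$, $(s_5,s_6]$, $(s_6,1)$. Numerically, $s_4\approx0.05$, $s_5\approx0.36$ and $s_6\approx0.70$.

Throughout the paper, $q$ is any one of the following numbers:
\begin{equation}\label{eq:q}
q=\begin{cases}
3,& d=3,\\
4,& d\ge4,\\
5,& d\ge5\text{ and }s\ge1/2,\\
n_*(s),& d\ge15.
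\end{cases}
\end{equation}
Our standing hypothesis is
\begin{equation}\tag{H}\label{H}
u\text{ is stable and stationary, and if }(d,s)=(3,\tfrac12)\text{ then }u\text{ is minimizing.}
\end{equation}
Every minimizer satisfies \eqref{H}.

\begin{theorem}[Integrability estimates]\label{thm:int}
Let $m\ge2$, $s\in(0,1)$, and let $u\in\widehat H^s_\Lambda(D_4,\S^{d-1})$ satisfy \eqref{H}. For every $1\le p<q$,
\[
\int_{D_1}|\nabla u|^p\le\int_{D_1}r_u^{-p}\le C(m,d,s,\Lambda,p).
\]
If $s\ne1/2$, then also $\|\nabla u\|_{L^{q,\infty}(D_1)}\le C(m,d,s,\Lambda)$. If $d\ge4$, the constants do not depend on $\Lambda$.
\end{theorem}

This is a consequence of the next estimate.

\begin{theorem}[Volume estimates]\label{thm:vol}
Let $u$ be as in Theorem \ref{thm:int}.
\begin{enumerate}
\item If $m<q$, then $u$ is smooth and $r_u\ge1/C$ on $D_1$.
\item If $m\ge q$ and $s\ne1/2$, then
\[
\Vol\big(T_r(\mathcal B_r(u))\cap D_1\big)\le Cr^q\qquad(0<r<1),
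\]
and $\sing(u)\cap D_1$ is $(m-q)$-rectifiable with $\mathcal H^{m-q}$-measure at most $C$.
\item If $m\ge q$ and $s=1/2$, the same volume is at most $C_\eta r^{q-\eta}$ for every $\eta>0$.
\end{enumerate}
In particular $\sing(u)$ has codimension at least $q$. The constants depend on $m,d,s$, and also on $\Lambda$ if $d=3$.
\end{theorem}

Thus the question of \cite{MPS} has a positive answer for all $s$ and all $d\ge3$. The main step is a Liouville theorem. By a \emph{stable cone} we mean a $0$-homogeneous map $\R^n\to\S^{d-1}$ that is weakly $s$-harmonic and stable in every ball. No smoothness or stationarity is assumed.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
If $n<q$, then every stable cone $u:\R^n\to\S^{d-1}$ is constant.
\end{theorem}

The last theorem shows that no exponent above $\min\{d,n_*(s)\}$ is possible.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\ge3$ and $n=\min\{d,n_*(s)\}\le m$, and write $x=(x',x'')\in\R^n\times\R^{m-n}$. The map $x\mapsto(x'/|x'|,0)\in\S^{d-1}$ is stable and stationary, and it is minimizing if $n=n_*(s)$. Its singular set has codimension $n$, and its gradient is not in $L^n_{\rm loc}$.
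\end{theorem}

So $q$ is the optimal exponent for stable stationary maps in the following cases: $d=4$ or $d\ge15$, for all $s$; $d=3$ and $s\ne1/2$; $d=5$ and $s\ge1/2$; $d\ge4$ and $s\le s_4$. For $d\ge15$ it is optimal among minimizers too. We do not determine the optimal exponent in the remaining cases with $5\le d\le14$, and we do not prove the endpoint estimate at $s=1/2$.

We now describe the proof and its sources. Restricting the stability inequality to the unit sphere goes back to \cite{SU}. Our test fields are conformal fields corrected by a rotation built from the mean of $u$. These fields, and the use in Section \ref{sec:large} of directions orthogonal to the first spherical harmonics of $u$, appear in Li's work \cite{Li} on the local problem. In the nonlocal problem the Hardy term becomes an integral operator, and the second variation acquires a term that is quartic in $u(x)-u(y)$. Both must be used: for small $s$ the stability inequality is an equality to leading order, and for $d=3$ the quartic term is the only gain. In the case $d=3$ we bound that term from below by means of the conservation laws of \cite{MaS,MPS}. To pass from Theorem \ref{thm:liouville} to global estimates we follow \cite{CN,HXZ1} and quote the volume bounds of \cite{HXZ1,HXZ2} for the quantitative strata.

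\medskip
{\bf Notation.}
\begin{itemize}
\item $D_r(x)$ is a ball in $\R^m$, and $T_r(A)$ is the $r$-neighborhood of $A$.
\item $B_r^+(x)$ is the half ball in $\R^{m+1}_+$ centered at $(x,0)$.
\item $\de f=f(x)-f(y)$ and $f^\sharp=\frac12(f(x)+f(y))$.
\item $\psi=\Gamma'/\Gamma$, and $\mathrm B$ is the Beta function.
\end{itemize}

\section{Stable maps and quantitative stratification}

\subsection{Known results}
Let $u^e$ be the Caffarelli--Silvestre extension \cite{CS} of $u$, that is, its convolution with the Poisson kernel of order $s$. It is real analytic in $\R^{m+1}_+$. With $\mathbf x=(x,z)$, put
\[
\Theta(u,x_0,r)=r^{2s-m}\int_{B_r^+(x_0)}z^{1-2s}|\nabla u^e|^2\,d\mathbf x .
\]
We use the following facts from \cite{MPS} about stationary maps in dimension $m\ge2$. See also \cite[Section 2]{HXZ1}.

\begin{itemize}
\item[(R1)] (\cite[Proposition 2.17]{MPS}.) If $u$ is stationary in $D_R$ and $0<r_1<r_2<R$, then
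\[
\Theta(u,0,r_2)-\Theta(u,0,r_1)=2\int_{B_{r_2}^+\setminus B_{r_1}^+}z^{1-2s}\frac{|\mathbf x\cdot\nabla u^e|^2}{|\mathbf x|^{m+2-2s}}\,d\mathbf x.
\]
\item[(R2)] If $u\in\widehat H^s_\Lambda(D_{10},\S^{d-1})$ is stationary, $x\in D_2$ and $r\le1$, then $\Theta(u,x,r)$ and $r^{2s-m}\E_s(u,D_r(x))$ are at most $C(m,s,\Lambda)$. This follows from (R1) and the extension and trace inequalities of \cite[Section 2]{MPS}.
\item[(R3)] (\cite[Theorem 5.1]{MPS}, \cite[Proposition 2.5]{HXZ1}.) There are $\varepsilon_0,\kappa_0>0$ such that $r_u(0)\ge\kappa_0$ whenever $u$ is stationary in $D_4$ and $\E_s(u,D_4)<\varepsilon_0$.
\item[(R4)] (\cite[Theorems 7.1--7.3]{MPS}.) Let $u_i$ be stationary in $D_5$ with $s\neq 1/2$, or minimizing in $D_5$ with $s=1/2$. If the energies are bounded and $u_i\to u$ a.e. in $\R^m$, then $\E_s(u_i-u,D_4)\to0$.
\end{itemize}

A map on $\R^m$ is \emph{$k$-symmetric} if it is $0$-homogeneous and invariant under translations along a $k$-dimensional subspace. Fix $1<\gamma_0<\min\{2,1/(1-s)\}$. As in \cite{HXZ1}, we call $u$ \emph{$(k,\varepsilon)$-symmetric on $D_r(x)$} if there is a $k$-symmetric $\R^d$-valued map $h$ of locally finite energy such that the average of $|u^e((x,0)+\cdot)-h^e|^{\gamma_0}$ over $B_r^+(0)$ is at most $\varepsilon$. The stratum $\mathcal S^k_{\varepsilon,r}(u)$ consists of the points $x$ such that $u$ is not $(k+1,\varepsilon)$-symmetric on any $D_{r'}(x)$ with $r\le r'\le1$.

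\begin{theorem}[{\cite[Theorem 1.8]{HXZ1}, \cite[Theorem 1.2]{HXZ2}}]\label{thm:strata}
Let $u\in\widehat H^s_\Lambda(D_{10},\S^{d-1})$ be stationary, $0\le k<m$, $\varepsilon>0$ and $0<r<1$. Then
\[
\Vol\big(T_r(\mathcal S^k_{\varepsilon,r}(u))\cap D_1\big)\le C(m,d,s,\Lambda,\varepsilon)\,r^{m-k-\varepsilon}.
\]
If $s\ne1/2$, the bound holds with $r^{m-k}$, and $\bigcap_{r>0}\mathcal S^k_{\varepsilon,r}(u)$ is $k$-rectifiable.
\end{theorem}

\subsection{Consequences of stability}
Put $d\mathfrak m=\frac12\gamma_{m,s}|x-y|^{-m-2s}dx\,dy$ and
\[
\langle f,g\rangle_s=\iint\de f\cdot\de g\dm,\qquad [f]_s^2=\langle f,f\rangle_s,\qquad
\la_u(x)=\frac{\gamma_{m,s}}2\int\frac{|\de u|^2}{|x-y|^{m+2s}}\,dy .
\]
Then $\E_s(u,\Om)\le\int_\Om\la_u\le2\E_s(u,\Om)$. A map is weakly $s$-harmonic if and only if
\begin{equation}\label{eq:EL}
\langle u,\phi\rangle_s=\int\la_u\,u\cdot\phi\qquad\text{for all }\phi\in\T(\Om).
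\end{equation}
Since $u_t=u+t\phi-\frac12t^2|\phi|^2u+O(t^3)$, such a map is stable if and only if $Q_u(\phi):=Q_u(\phi,\phi)\ge0$ for all $\phi\in\T(\Om)$ with $\phi\cdot u=0$. Here
\[
Q_u(\phi,\phi')=\langle\phi,\phi'\rangle_s-\int\la_u\,\phi\cdot\phi' .
\]

\begin{lemma}\label{lem:energy}
Let $P_u=\mathrm{Id}-u\otimes u$, let $e_1,\dots,e_d$ be an orthonormal basis, and let $0\le\zeta\in C_c^\infty(\Om)$. Then
\begin{equation}\label{eq:trace}
\sum_jQ_u(\zeta P_ue_j)\le(d-1)[\zeta]_s^2-(d-3)\int\la_u\zeta^2 .
\end{equation}
In particular, if $d\ge4$ and $u$ is stable in $D_{12}$, then $\E_s(u,D_{10})\le C(m,s)$.
\end{lemma}

\begin{proof}
Let $c=u(x)\cdot u(y)$. Then $\operatorname{tr}(P_{u(x)}P_{u(y)})=d-2+c^2$ and $1-c^2\le|\de u|^2$. Hence
\begin{align*}
\sum_j|\de(\zeta P_ue_j)|^2&=(d-1)(\de\zeta)^2+2\zeta(x)\zeta(y)(1-c^2)\\
&\le(d-1)(\de\zeta)^2+(\zeta(x)^2+\zeta(y)^2)|\de u|^2 .
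\end{align*}
Integrate this and use $\sum_j|P_ue_j|^2=d-1$.
\end{proof}

\begin{lemma}[Weak limits]\label{lem:limit}
Let $u_i$ satisfy \eqref{H} in $D_i$, and suppose $\limsup_i\E_s(u_i,D_R)<\infty$ for every $R$. Then a subsequence converges a.e. in $\R^m$ to a map $u$ that is weakly $s$-harmonic and stable in every ball. If $u$ is constant, then $\E_s(u_i,D_4)\to0$ along this subsequence.
\end{lemma}

\begin{proof}
By Rellich's theorem we may assume $u_i\to u$ a.e. Then $\de u_i\rightharpoonup\de u$ in $L^2(\mathfrak m)$ on $\R^{2m}\setminus(D_R^c\times D_R^c)$ for each $R$. Let $A\in C_c^\infty(\R^m,\mathfrak{so}(d))$. The product rule $\de(Av)=A^\sharp\de v+(\de A)v^\sharp$ gives
\begin{align}
\langle v,Av\rangle_s&=\iint\de v\cdot(\de A)v^\sharp\dm,\label{eq:w1}\\
Q_v(Av,\phi)&=\iint\big[(\de A)v^\sharp\cdot\de\phi-(\de A)\de v\cdot\phi^\sharp\big]\dm.\label{eq:w2}
\end{align}
In \eqref{eq:w2}, $v$ is weakly $s$-harmonic, and we have tested \eqref{eq:EL} with $A^T\phi$. Take $v=u_i$ and $\phi=\phi_i$, where the $\phi_i$ are bounded in $H^s\cap L^\infty$, have a common compact support, and converge a.e. Each term on the right is then the product of a strongly convergent and a weakly convergent factor in $L^2(\mathfrak m)$. So both right sides pass to the limit.

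By \eqref{eq:w1}, $\langle u,Au\rangle_s=0$, and by mollification this extends to skew-symmetric $A\in\T$. Every tangent field $\phi\in\T$ equals $Au$ with $A=\phi\otimes u-u\otimes\phi$. Thus $u$ is weakly $s$-harmonic. Then \eqref{eq:w2} gives $Q_u(Au)=\lim Q_{u_i}(Au_i)\ge0$, and the same approximation shows that $u$ is stable.

Suppose now that $u\equiv a$. If $d=3$, apply (R4). If $d\ge4$, put $\phi_{ij}=\zeta P_{u_i}e_j$ and $A_j=\zeta(e_j\otimes a-a\otimes e_j)$. Both $\phi_{ij}$ and $A_ju_i$ converge to $\zeta P_ae_j$. Stability and \eqref{eq:w2} give
\[
0\le\sum_jQ_{u_i}(\phi_{ij}-A_ju_i)=\sum_jQ_{u_i}(\phi_{ij})-(d-1)[\zeta]_s^2+o(1).
\]
By \eqref{eq:trace}, $\int\la_{u_i}\zeta^2\to0$.
\end{proof}

\begin{lemma}\label{lem:cyl}
Let $n<m$ and $v(x',x'')=u(x')$ with $x'\in\R^n$. Then $u$ is a stable cone on $\R^n$ if and only if $v$ is a stable cone on $\R^m$.
\end{lemma}

\begin{proof}
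Integrating the kernel in $x''$ gives $\la_v(x)=\la_u(x')$ and $(-\Delta)^sv=((-\Delta)^su)(x')$. So the two equations are equivalent. We also have $|\xi'|^{2s}\le|\xi|^{2s}\le|\xi'|^{2s}+|\xi''|^{2s}$. By Plancherel's theorem, the first inequality gives $[\phi]_s^2\ge\int[\phi(\cdot,x'')]_s^2dx''$, so stability of $u$ implies stability of $v$. For the converse, test with $\phi(x')\chi(x''/L)$, use the second inequality, divide by $L^{m-n}$ and let $L\to\infty$.
\end{proof}

\section{Stable cones and their restriction to the sphere}

\subsection{The operators on the sphere}
Let $n\ge2$, $\be=(n-2s)/2$ and $\Sigma=\S^{n-1}$, with area $|\Sigma|$. Integrals, inner products and norms on $\Sigma$ are taken with respect to the uniform probability measure. A bar denotes the mean, and $\var_\ell$ is the component of $\var$ of degree $\ell$ in spherical harmonics. For $x,y\in\Sigma$ put $\theta=1-x\cdot y$ and
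\begin{gather*}
k(r,\theta)=\gamma_{n,s}|\Sigma|\,(2\cosh r-2+2\theta)^{-\frac n2-s},\\
K=\int_\R k\cosh(\be r)\,dr,\qquad K_*=\int_\R k\,dr,\qquad G=K-K_*.
\end{gather*}
These three kernels are positive and decreasing in $\theta$. Since $\int_\R\int_\Sigma k\,(\cosh\be r-1)\,dy\,dr<\infty$, the kernel $G$ is integrable. Define
\[
\langle\A\var,\var'\rangle=\frac12\iint K\,\de\var\cdot\de\var',\qquad \G\var(x)=\int G\,\var(y)\,dy .
\]
Let $X$ be the algebra of bounded functions $\var$ with $\langle\A\var,\var\rangle<\infty$. At the points $e^ax$, $e^by$ of $\R^n$ we have
\begin{equation}\label{eq:polar}
d\mathfrak m=\tfrac12|\Sigma|\,e^{\be(a+b)}k(a-b,\theta)\,da\,db\,dx\,dy .
\end{equation}

The function $F(z)=\log(\Gamma(z+s)/\Gamma(z))$ is increasing and concave on $(0,\infty)$. Let $Y_\ell$ be a spherical harmonic, extended $0$-homogeneously. The classical formula for the Fourier transform of $|z|^{-b}Y_\ell$ (see \cite[Chapter IV]{SW}) gives
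\[
(-\Delta)^s(|z|^{-b}Y_\ell)=4^se^{F(\frac{\ell+b}2)+F(\frac{\ell-b}2+\be)}|z|^{-b-2s}Y_\ell\qquad(0\le b\le\be,\ \ell+b>0).
\]
Take $b=0$ and $b=\be$ and use \eqref{eq:polar}. We find that the eigenvalues of $\A$, $\A+\G$ and $\G$ in degree $\ell$ are, respectively,
\begin{equation}\label{eq:eig}
\mu_\ell=4^se^{F(\ell/2)+F(\ell/2+\be)}\quad(\mu_0=0),\qquad \nu_\ell=4^se^{2F((\ell+\be)/2)},\qquad b_\ell=\nu_\ell-\mu_\ell .
\end{equation}
This agrees with \eqref{eq:Hmu}, and $b_0=\nu_0=H$.

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item The sequence $\mu_\ell$ is increasing, and $\mu_2\ge(1+s)\mu_1$.
\item $0\le b_\ell\le b_1\le H$ for all $\ell\ge1$.
\item If $n\ge3$, then $\frac12\iint K_*\theta\,|\de\var|^2\ge I\|\var-\bar\var\|^2$, where
\[
I:=\int K_*\theta^2\,dy=2b_1+2(\mu_1-H)-\frac{8(n-1)s}{(n-2s)^2}H .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $F$ increases, so does $\mu_\ell$, and $\mu_2/\mu_1\ge\sqrt\pi\,\Gamma(1+s)/\Gamma(\frac12+s)$. The right side equals $1$ at $s=0$ and $2$ at $s=1$. It is concave in $s$ because
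\[
\frac{\Gamma(z+\frac12)}{\Gamma(z)}=\frac1{2\sqrt\pi}\int_0^1(1-r^z)\,r^{-1/2}(1-r)^{-3/2}\,dr .
\]

(2) Concavity of $F$ gives $b_\ell\ge0$, and $G>0$ gives $b_1\le b_0$. For the middle inequality we recall a standard fact: \emph{if an integrable kernel $J(\theta)\ge0$ is nonincreasing, then its eigenvalues satisfy $J_\ell\le J_1$ for $\ell\ge1$.} It suffices to check this for the indicator of $\{x\cdot y>a\}$. Let $p_\ell$ be the Gegenbauer polynomial with $p_\ell(1)=1$. By the Funk--Hecke formula and the differential equation of $p_\ell$, the eigenvalue $J_\ell$ is a fixed positive multiple of
\[
\int_a^1p_\ell(z)(1-z^2)^{\frac{n-3}2}dz=\frac{(1-a^2)^{\frac{n-1}2}}{n-1}\cdot\frac{p_\ell'(a)}{p_\ell'(1)}.
\]
The last quotient is at most $1$, and it equals $1$ for $\ell=1$.

(3) Substituting $2\sinh(r/2)=\sqrt{2\theta}\,z$, we get for $b\in\{0,\be\}$
\begin{equation}\label{eq:subst}
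\int_\R k\cosh(br)\,dr=\gamma_{n,s}|\Sigma|\,(2\theta)^{\frac{1-n}2-s}\int_\R\frac{\cosh(br)}{\cosh(r/2)}\,\frac{dz}{(1+z^2)^{\frac n2+s}},
\end{equation}
where $\cosh(r/2)=(1+\theta z^2/2)^{1/2}$. So $J=\theta K_*$ is integrable and nonincreasing. The inequality follows from the fact above, because $J_0-J_1=I$. Finally $\theta^2=2\theta-\frac{n-1}n(1-p_2(x\cdot y))$, so $I=2(\nu_1-H)-\frac{n-1}n(\nu_2-H)$. Now insert $\nu_2=H(n+2s)^2/(n-2s)^2$.
\end{proof}

\subsection{The stability inequality}
From now until the end of Section \ref{sec:liou}, $u$ is a stable cone on $\R^n$, identified with its restriction to $\Sigma$. Put
\begin{gather*}
\rho=\tfrac12|\de u|^2=1-u(x)\cdot u(y),\qquad \la(x)=\int K\rho\,dy,\qquad E=\int\la=\langle\A u,u\rangle,\\
Q_0(\var)=\langle\A\var,\var\rangle-\int\la|\var|^2 .
\end{gather*}

\begin{lemma}\label{lem:link}
We have $u\in X$, and for all $\var\in X$,
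\begin{gather}
\langle\A u,\var\rangle=\int\la\,u\cdot\var,\label{eq:linkEL}\\
Q_0(\var)+\langle\G\var,\var\rangle\ge0\qquad\text{if }\var\cdot u=0.\label{eq:linkstab}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $\la_u(e^ax)=e^{-2sa}\la(x)$. Hence $\la\in L^1(\Sigma)$ and $u\in X$. Let $0\le\chi\in C_c^\infty(\R)$, and test \eqref{eq:EL} with $\chi(a)\var(x)$. We have
\[
\chi(a)\var(x)-\chi(b)\var(y)=\tfrac12(\chi(a)+\chi(b))\,\de\var+(\chi(a)-\chi(b))\var^\sharp .
\]
The last term contributes zero, since it is odd under $a\leftrightarrow b$. What remains is \eqref{eq:linkEL} multiplied by $|\Sigma|\int\chi e^{2\be a}da$.

Next take $\phi=e^{-\be a}\chi(a)\var(x)$ with $\int\chi^2=1$, and put $c(r)=\int\chi(a)\chi(a-r)\,da$. By \eqref{eq:polar} and symmetry in $x,y$,
\[
\frac{Q_u(\phi)}{|\Sigma|}=\int_\R\iint k\Big[(\cosh\be r-c(r))|\var(x)|^2+\tfrac12c(r)|\de\var|^2\Big]dx\,dy\,dr-\int\la|\var|^2 .
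\]
Here $0\le1-c(r)\le\frac12r^2\int\chi'^2$. Letting $\int\chi'^2\to0$, we obtain
\[
H\|\var\|^2+\frac12\iint K_*|\de\var|^2\ge\int\la|\var|^2,
\]
which is \eqref{eq:linkstab}.
\end{proof}

Put
\[
w=u-\bar u,\qquad t=|\bar u|^2,\qquad \tau=1-t=\|w\|^2,\qquad g=\bar u\cdot w .
\]
Our goal is to show $\tau=0$. We have $\bar g=0$, $\|g\|^2\le t\tau$, and
\begin{equation}\label{eq:alg}
u\cdot w=\tau-g,\qquad|w|^2=\tau-2g,\qquad w(x)\cdot w(y)=\tau-g(x)-g(y)-\rho .
\end{equation}
For a unit vector $e$ let $f=u\cdot e$. As in \cite{Li}, consider the tangent field
\[
\var_e=(u\cdot w)e-fw=(e-fu)-(e\otimes\bar u-\bar u\otimes e)u .
\]
By \eqref{eq:linkEL}, $Au$ lies in the null space of $Q_0$ for every constant matrix $A$, and $\int\la f^2=\langle\A f,f\rangle$. A direct expansion gives $Q_0(fu)=\frac12\iint K(\de f)^2(1-\rho)$. Therefore
\begin{equation}\label{eq:Q0}
Q_0(\var_e)=Q_0(e-fu)=3\langle\A f,f\rangle-E-\frac12\iint K(\de f)^2\rho .
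\end{equation}

\begin{proposition}\label{prop:master}
Let $d\ge3$, $M=\iint K_*\rho^2$ and $N=\langle\G w,w\rangle$. Then
\begin{equation}\label{eq:M1}
(d-3)E+M+2H\|g\|^2\le(d-3)H\tau^2+(1+\tau)N+(d-2)b_1\|g\|^2-2\int g\,u\cdot\G w,
\end{equation}
and consequently
\begin{equation}\label{eq:M2}
(d-3)E+M\le(d-3)H\tau^2+b_1\big(2\tau^2+t\tau+(d-1)\|g\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
We sum \eqref{eq:linkstab} with $\var=\var_e$ over an orthonormal basis. By \eqref{eq:Q0}, the terms $Q_0(\var_e)$ add up to $(3-d)E-\iint K\rho^2$. Also
\[
\sum_e\var_e(x)\cdot\var_e(y)=(d-2)(\tau-g(x))(\tau-g(y))+(1-\rho)\,w(x)\cdot w(y).
\]
Integrated against $G$, the first term gives at most $(d-2)(H\tau^2+b_1\|g\|^2)$. For the second term, note that
\[
\int G\rho\,dy=H-u\cdot\G u=H(\tau-g)-u\cdot\G w .
\]
With \eqref{eq:alg} this yields
\[
\iint G(1-\rho)\,w(x)\cdot w(y)=N-\tau(H\tau-N)-2H\|g\|^2-2\int g\,u\cdot\G w+\iint G\rho^2 .
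\]
Since $K-G=K_*$, we obtain \eqref{eq:M1}.

By Lemma \ref{lem:spec}(2), $\|(b_1-\G)w\|^2\le b_1(b_1\tau-N)$. Since $\int g\,u\cdot w=-\|g\|^2$, it follows that
\[
-2\int g\,u\cdot\G w\le2b_1\|g\|^2+2\|g\|\,\|(b_1-\G)w\|\le3b_1\|g\|^2+b_1\tau-N .
\]
Insert this in \eqref{eq:M1}, and use $N\le b_1\tau$, $b_1\le H$ and $\tau=\tau^2+t\tau$.
\end{proof}

\section{Proof of the Liouville theorem}\label{sec:liou}

By Lemma \ref{lem:cyl} it is enough to treat $n=q-1$.

\subsection{The cases $q=4$ and $q=5$}

\begin{proposition}\label{prop:A}
Let $n\ge3$ and $d\ge4$. Then $u$ is constant provided that
\begin{equation}\label{eq:critA}
\frac{\mu_1}H>1+\frac{8(n-1)s}{(d-1)(n-2s)^2}\qquad\text{and}\qquad\frac{b_1}{\mu_1}\le\frac{d-3}d .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:spec}(3) and the Cauchy--Schwarz inequality give $I\tau\le\iint K_*\theta\rho\le\sqrt{IM}$. Thus $M\ge I\tau^2$. Also $E\ge\mu_1(\tau^2+t\tau)$ and $\|g\|^2\le t\tau$. So \eqref{eq:M2} implies
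\[
\tau^2\big[(d-3)(\mu_1-H)+I-2b_1\big]+t\tau\big[(d-3)\mu_1-d\,b_1\big]\le0 .
\]
By \eqref{eq:critA}, the first bracket is positive and the second is nonnegative.
\end{proof}

The next lemma completes the proof in the second and third cases of \eqref{eq:q}.

\begin{lemma}\label{lem:checkA}
Condition \eqref{eq:critA} holds for $n=3$, $d\ge4$ and all $s$. It also holds for $n=4$, $d\ge5$ and $s\ge1/2$.
\end{lemma}

\begin{proof}
We may take $d=n+1$. The function $P(z)=\psi(\frac{n+2}4+z)+\psi(\frac{n+2}4-z)$ is even, and it is strictly decreasing in $|z|$ because $\psi$ is strictly concave. Put $Y=(1-2s/n)^2\mu_1/H$. Then $Y(0)=1$ and $Y(1)=4(n-1)/n^2$. Differentiating in $s$,
\[
\Big(\log\frac{\nu_1}{\mu_1}\Big)'=P\Big(\frac s2\Big)-P\Big(\frac n4-s\Big),\qquad(\log Y)'=P\Big(\frac n4-s\Big)-P\Big(\frac{1-s}2\Big).
\]
So $\nu_1/\mu_1$ is largest at $s=n/6$. Its maximum is $\pi^2/8<5/4$ for $n=3$, and
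\[
\tfrac43\big(\Gamma(\tfrac{11}6)/\Gamma(\tfrac76)\big)^3=1.389\ldots<\tfrac75
\]
for $n=4$. This proves the second inequality in \eqref{eq:critA}.

For $n=4$ the first inequality reads $Y>1-\frac58s+\frac14s^2$. The right side is at most $3/4$ on $[\frac12,1]$, while $Y$ decreases strictly to $Y(1)=3/4$.

For $n=3$ it reads $Y>1-\frac{20}{27}s+\frac49s^2$. Here $Y$ decreases on $[0,\frac12]$, increases on $[\frac12,\frac56]$ and decreases on $[\frac56,1]$. Since $Y(\frac12)=Y(1)=\frac89$, we have $Y\ge\frac89$, and this settles $s>1/6$. For $s\le1/6$ we use $(\log Y)'(0)=4\log2-\pi-\frac13>-\frac{20}{27}$ together with
\begin{align*}
(\log Y)''&=\psi'(\tfrac12+s)-\psi'(2-s)-\tfrac12\psi'(\tfrac34+\tfrac s2)+\tfrac12\psi'(\tfrac74-\tfrac s2)\\
&\ge\tfrac12\big(\psi'(\tfrac12+s)-\psi'(2-s)\big)\ge\tfrac12\big(\psi'(\tfrac12+s)-\psi'(\tfrac32+s)\big)=\tfrac12(\tfrac12+s)^{-2}\ge\tfrac98 .
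\end{align*}
These give $Y\ge1+\log Y\ge1-\frac{20}{27}s+\frac9{16}s^2$, which suffices.
\end{proof}

\subsection{The case $d\ge15$}\label{sec:large}

\begin{lemma}\label{lem:thresholds}
For all $s$ we have $\mu_1>H$ if $n=2,3$, and $\mu_1<H$ if $n=7$. For $n=4,5,6$ there is $s_n\in(0,1)$ such that $\mu_1\le H$ exactly when $s\le s_n$. Moreover $s_4<s_5<s_6$, and $s_4>\frac1{40}$, $s_5>\frac13$, $s_6>\frac12$.
\end{lemma}

\begin{proof}
The function $\Phi_n(s)=\log(\mu_1/H)$ vanishes at $s=0$, and
\[
\Phi_n'(s)=\psi(\tfrac12+s)+\psi(\tfrac{n+1}2-s)-\psi(\tfrac n4+\tfrac s2)-\psi(\tfrac n4-\tfrac s2).
\]
Since $\psi'$ is convex and decreasing,
\[
\partial_n\Phi_n'\le\tfrac12\psi'(\tfrac{n+1}2-s)-\tfrac12\psi'(\tfrac n4)<0 .
\]
Thus $\Phi_n$ decreases in $n$, and $\Phi_2>\Phi_3>0$ by Lemma \ref{lem:checkA}. For $n\ge4$ we have $\Phi_n''>0$, $\Phi_n'(0)\le\Phi_4'(0)=\frac83-4\log2<0$, and $\Phi_n(1)=\log\frac{4(n-1)}{(n-2)^2}$. The last number is positive for $n\le6$ and negative for $n=7$. Finally, at $(n,s)=(4,\frac1{40})$, $(5,\frac13)$, $(6,\frac12)$, the quotient $\mu_1/H$ equals $0.998\ldots$, $0.989\ldots$, $0.911\ldots$, respectively.
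\end{proof}

\begin{proposition}\label{prop:B}
Let $p=d-n-1\ge3$ and $0\le\kappa\le\min\{\min K,\,H-b_1\}$. Then $u$ is constant provided that
\begin{equation}\label{eq:critB}
\mu_1>H\qquad\text{and}\qquad(p-3)(\mu_2-H)>2H-\Big(2-\frac1{4p}\Big)\kappa .
\end{equation}
\end{proposition}

\begin{proof}
The component $w_1$ is a linear map $\R^n\to\R^d$. Choose a $p$-dimensional subspace orthogonal to $\bar u$ and to the range of $w_1$, and let $v$ be the projection of $u$ to it. Then $v$ contains only degrees $\ell\ge2$. Put $\sigma=\|v\|^2$, $E_v=\langle\A v,v\rangle$ and $V=\int v\otimes w$. We have
\begin{equation}\label{eq:B0}
E_v\ge\mu_2\sigma,\qquad E-E_v\ge\mu_1(\tau-\sigma),\qquad\|g\|^2\le t(\tau-\sigma).
\end{equation}
Let $e$ run through an orthonormal basis of the subspace. Then $u\cdot e=w\cdot e$, and \eqref{eq:alg} gives
\begin{gather*}
\sum_e\|\var_e\|^2=p\tau^2+p\|g\|^2-\tau\sigma,\qquad
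\sum_e\|\var_e-\bar\var_e\|^2=p\|g\|^2+\tau\sigma-|V|^2,\\
\frac12\iint|\de v|^2\rho=\tau\sigma-\int g|v|^2+|V|^2 .
\end{gather*}
We use $K\ge\kappa$ in \eqref{eq:Q0}, and $\langle\G\var,\var\rangle\le H\|\var\|^2-\kappa\|\var-\bar\var\|^2$ in \eqref{eq:linkstab}. After summing over $e$, the terms $|V|^2$ cancel, and we get
\[
pE-3E_v\le H\big(p\tau^2+p\|g\|^2-\tau\sigma\big)-\kappa\Big(2\tau\sigma+p\|g\|^2-\int g|v|^2\Big).
\]
Since $|v|\le1$, we have $\int g|v|^2\le p\|g\|^2+\sigma/(4p)$. Also $H(pt+\tau)+2\kappa\tau\ge H+2\kappa$, because $p\ge3$ and $\kappa\le H$. With \eqref{eq:B0}, the right side is therefore at most $pH\tau-\sigma\big(H+(2-\frac1{4p})\kappa\big)$. The left side is at least $p\mu_1(\tau-\sigma)+(p-3)\mu_2\sigma$. Hence
\[
p(\mu_1-H)(\tau-\sigma)+\Big[(p-3)(\mu_2-H)-2H+\Big(2-\frac1{4p}\Big)\kappa\Big]\sigma\le0 .
\]
By \eqref{eq:critB}, $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville} for $d\ge15$]
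Let $n=n_*(s)-1$. The case $n=3$ is already done, so let $n\in\{4,5,6\}$ and $s>s_n$. Then $\mu_1>H$, and $\mu_2-H>sH$ by Lemma \ref{lem:spec}(1). So \eqref{eq:critB} holds with $\kappa=0$ whenever $(p-3)s\ge2$. This covers $n=6$, where $p\ge8$ and $s>\frac12$. It covers $n=5$, where $p\ge9$ and $s>\frac13$. It also covers $n=4$, where $p\ge10$, if $s\ge\frac13$.

It remains to treat $n=4$ and $s_4<s<\frac13$. We claim that $\kappa=(1-3s)H$ is allowed. First, $\min K=\gamma_{4,s}|\Sigma|\,\mathrm B(4,2s)$. The product formula for $\Gamma$ gives
\begin{align*}
\frac{\min K}H&=\frac1{(1+2s)(1+\frac23s)}\prod_{j\ge1}\Big(1-\frac{s^3/2}{(j+s)(j-s/2)^2}\Big)\\
&\ge(1-2s)(1-\tfrac23s)(1-s^3)\ge1-3s .
\end{align*}
Second,
\[
\log\frac{\nu_1}H=2\int_{-s/2}^{s/2}\big(\psi(\tfrac32+z)-\psi(1+z)\big)\,dz .
\]
The integrand is convex, so $s^{-1}\log(\nu_1/H)$ is at most its value $\log4$ at $s=1$. Thus $\nu_1\le4^sH\le(1+3s)H$, and $H-b_1=H+\mu_1-\nu_1\ge(1-3s)H$. This proves the claim.

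With this $\kappa$, \eqref{eq:critB} follows from $(p-3)s\ge6s+\frac1{4p}$. That inequality holds because $p\ge10$ and $s>\frac1{40}$.
\end{proof}

\subsection{The case $d=3$}
Now $n=2$ and $\be=1-s$. We identify $\Sigma$ with $\R/2\pi\mathbb Z$, and write $\mu_{-j}=\mu_j$ and $b_{-j}=b_j$. By \eqref{eq:eig},
\begin{equation}\label{eq:muj}
\frac{\mu_j}j=\frac{4^s}2\,\frac{\Gamma(\frac j2+s)}{\Gamma(\frac j2+1-s)}\qquad(j\ge1).
\end{equation}
This is nonincreasing in $j$ if $s\le1/2$, and nondecreasing if $s\ge1/2$.

For $d=3$ the energy $E$ drops out of Proposition \ref{prop:master}, and only the quartic term $M$ is left. Put $k_*=\min K_*$ and $W=\int w\otimes w$. Since $\operatorname{tr}W=\tau$, we have $|W|^2\ge\tau^2/3$. So \eqref{eq:alg} gives
\begin{equation}\label{eq:Mlow}
M\ge k_*\iint\rho^2=k_*\big(\tau^2+2\|g\|^2+|W|^2\big)\ge k_*\big(\tfrac43\tau^2+2\|g\|^2\big).
\end{equation}
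This is not enough when $\tau$ is small, because \eqref{eq:M1} contains the quadratic term $N$. The next two lemmas use the equation to show that $N$ is in fact of fourth order in $w$. Both rest on the conservation law
\begin{equation}\label{eq:cons}
\iint K\,\big(u(x)\times u(y)\big)\,\de\zeta=0\qquad(\zeta\in C^\infty(\Sigma)),
\end{equation}
which follows by testing \eqref{eq:linkEL} with $\zeta\,e\times u$.

\begin{lemma}\label{lem:small}
If $s\le1/2$, then $tN\le b_1\|g\|^2+\mathbf b\,\tau\|g\|$, where $\mathbf b^2=\sum_{j\ne0}b_j^2$.
\end{lemma}

\begin{proof}
We may assume $t>0$. Write $w=a\,\bar u/\sqrt t+v$, where $a=g/\sqrt t$ and $v\perp\bar u$. By \eqref{eq:cons}, $(\sqrt t+a)\A v=v\,\A a$ in the sense of distributions. In terms of Fourier coefficients,
\[
\sqrt t\,\mu_j\hat v_j=\sum_l(\mu_{j-l}-\mu_l)\,\hat a_{j-l}\hat v_l .
\]
For $j\ge1$ the sequence $\mu_j$ increases and $\mu_j/j$ does not. So $\mu_j$ is subadditive, and $|\mu_{j-l}-\mu_l|\le\mu_j$. Hence $\sqrt t\,|\hat v_j|\le\|a\|\|v\|$ for $j\ne0$, and
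\[
t\langle\G v,v\rangle\le\sqrt t\,\|a\|\|v\|\sum_{j\ne0}b_j|\hat v_j|\le\mathbf b\,\|g\|\,\tau .
\]
Finally, $tN=\langle\G g,g\rangle+t\langle\G v,v\rangle$.
\end{proof}

\begin{lemma}\label{lem:large}
If $s\ge1/2$, then $t\tau\le3M/\mu_1$.
\end{lemma}

\begin{proof}
Write $K(\alpha)$ for the value of $K$ at $\theta=1-\cos\alpha$. For an antisymmetric $f(y,y')$ with $\iint K|f|^2<\infty$, define
\[
\mathcal I[f](x)=\frac1{2\pi}\int_0^\pi K(\vartheta)\int_0^\vartheta f(x+\alpha-\vartheta,\,x+\alpha)\,d\alpha\,d\vartheta .
\]
The integral converges absolutely in $L^2(\Sigma)$, since $\int_0^\pi K\vartheta^2\,d\vartheta<\infty$. By Fubini's theorem,
\[
\int\mathcal I[f]\,\zeta'=\frac12\iint Kf(y,y')\,(\zeta(y')-\zeta(y)).
\]
So $J=\mathcal I[u(y)\times u(y')]$ is constant, by \eqref{eq:cons}. The function $U=\mathcal I[u(y')-u(y)]$ has mean zero and satisfies $U'=-\A u$. By \eqref{eq:muj}, $\|U\|\ge\mu_1\sqrt\tau$.

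Regard $\R^3$ as the imaginary quaternions. With $a=u(y)-u(x)$ and $a'=u(y')-u(x)$, the quaternion product satisfies
\[
u(x)\big(u(y')-u(y)\big)=u(y)\times u(y')+\big[\tfrac12(|a'|^2-|a|^2)-a\times a'\big].
\]
The bracket has norm at most $\frac12(|a|^2+|a'|^2)=\rho(x,y)+\rho(x,y')$. Integrating, we get $uU=J+R$, where
\[
|R(x)|\le\frac1{2\pi}\int_{-\pi}^\pi T(|\alpha|)\,\rho(x,x+\alpha)\,d\alpha,\qquad T(\alpha)=\int_\alpha^\pi K(\vartheta)\,d\vartheta .
\]
Since $u^2=-1$, we have $-U=uJ+Z$ with $Z=uR$. Taking means gives $\bar uJ=-\bar Z$. Hence $\sqrt t\,|J|=|\bar Z|$ and $-U=wJ+(Z-\bar Z)$. Using $t+\tau=1$, we conclude that
\[
\mu_1\sqrt{t\tau}\le\sqrt t\,\|U\|\le\sqrt\tau\,|\bar Z|+\sqrt t\,\|Z-\bar Z\|\le\|Z\|=\|R\| .
\]

It remains to show that $\|R\|^2\le3\mu_1M$. Since $\be\le\frac12$, the quotient $\cosh(\be r)/\cosh(r/2)$ is at most $1$ and is nonincreasing in $|r|$. By \eqref{eq:subst}, $\theta K$ is nonincreasing, so
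\[
T(\alpha)\le K(\alpha)(1-\cos\alpha)\int_\alpha^\pi\frac{d\vartheta}{1-\cos\vartheta}=K(\alpha)\sin\alpha .
\]
Also $\cosh(r/2)\le1+z^2$ in \eqref{eq:subst}, so
\[
\frac{K_*}K\ge\frac{\int(1+z^2)^{-2-s}dz}{\int(1+z^2)^{-1-s}dz}=\frac{1+2s}{2+2s}\ge\frac23 .
\]
Therefore $T^2/K_*\le\frac32K\sin^2\alpha\le3K\theta$. The mean of $K\theta$ is $\mu_1$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We now compare the constants.

\begin{lemma}\label{lem:const}
Let $n=2$ and $\omega=s\be^2\mu_1$.
\begin{enumerate}
\item If $s\le1/2$, then $b_1\le0.82\,\omega$, $\mathbf b\le1.86\,\omega$, $H\ge1.7\,\omega$ and $k_*\ge2\omega$.
\item If $s\ge1/2$, then $b_1\le1.07\,\omega$, $\omega\le\mu_1/8$ and $k_*\ge\pi\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S(r)=\sinh(r)/r$. Malmst\'en's integral for $\log\Gamma$ and \eqref{eq:eig} give
\begin{align*}
L_j(s):=\log\frac{\nu_j}{\mu_j}&=\int_0^\infty e^{-jr}\,\frac{2\sinh(sr)(\cosh\be r-1)}{r\sinh r}\,dr\\
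&=s\be^2\int_0^\infty re^{-jr}\,\frac{S(sr)S(\be r/2)^2}{S(r)}\,dr .
\end{align*}
The function $\log S$ is convex and vanishes at $0$, so it is superadditive. Hence the last quotient is at most $1$, and $L_j\le s\be^2/j^2$. For $s\ge\frac12$ we have $s\be^2\le\frac18$, and so $b_1=\mu_1(e^{L_1}-1)\le1.07\,\omega$.

Let $s\le\frac12$. The numerator $S(sr)S(\be r/2)^2$ is log-convex in $s$, and it is at most $S(r/2)^2$ at $s=0$ and at $s=\frac12$. Hence
\[
L_1\le2s\be^2\int_0^\infty e^{-r}\tanh(r/2)\,dr=(4\log2-2)\,s\be^2 .
\]
Since $s\be^2\le\frac4{27}$ and $\mu_j\le j\mu_1$, we get $b_1\le0.82\,\omega$, and $b_j\le1.02\,\omega/j$ for $j\ge2$. Thus $\mathbf b\le1.02\,\pi\omega/\sqrt3\le1.86\,\omega$. Comparing the Gamma factors shows that $\be^2\mu_1/H=e^{L_1(1-s)}$, which is at most $e^{1/8}$. So $H\ge e^{-1/8}\omega/s\ge1.7\,\omega$.

Finally, for all $s$ we have $k_*=2\pi\gamma_{2,s}\,\mathrm B(1+s,1+s)$. By the duplication formula,
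\[
\frac{k_*}\omega=\frac{2\sqrt\pi\,\Gamma(1+s)^2\,\Gamma(\frac32-s)}{4^s(1-s)\,\Gamma(2-s)\,\Gamma(\frac12+s)\,\Gamma(\frac32+s)} .
\]
This equals $2$ at $s=0$ and $\pi$ at $s=\frac12$. It is nondecreasing, because by the concavity of $\psi$ its logarithmic derivative is at least
\[
\psi(2-s)-\psi(\tfrac32-s)+\frac1{1-s}-\log4\ge\psi(2)-\psi(\tfrac32)+1-\log4=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville} for $d=3$]
Suppose first that $s\ge1/2$. By \eqref{eq:M2}, \eqref{eq:Mlow} and Lemmas \ref{lem:large} and \ref{lem:const},
\[
M\le b_1\big(2\tau^2+2\|g\|^2\big)+b_1t\tau\le\Big(\frac{3b_1}{2k_*}+\frac{3b_1}{\mu_1}\Big)M\le(0.52+0.41)\,M .
\]
Since $M\le2E<\infty$, it follows that $M=0$.

Suppose now that $s<1/2$. Since $\|\G w\|^2\le b_1N$, the last term of \eqref{eq:M1} is at most $2b_1\|g\|^2+\frac12N$. Also $(\frac32+\tau)N=\frac32tN+\frac52\tau N$ and $N\le b_1\tau$. So \eqref{eq:M1}, \eqref{eq:Mlow} and Lemma \ref{lem:small} give
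\[
\tfrac43k_*\tau^2+2(k_*+H)\|g\|^2\le\tfrac52b_1\tau^2+\tfrac92b_1\|g\|^2+\tfrac32\mathbf b\,\tau\|g\| .
\]
By Lemma \ref{lem:const},
\[
0.61\,\tau^2+3.7\,\|g\|^2\le2.79\,\tau\|g\| .
\]
As $2.79^2<4\cdot0.61\cdot3.7$, we conclude that $\tau=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:int}, \ref{thm:vol} and \ref{thm:sharp}}

The Liouville theorem yields the following improvement of the $\varepsilon$-regularity theorem of \cite[Theorem 4.1]{HXZ1}, which requires $m-1$ approximate symmetries.

\begin{theorem}\label{thm:epsreg}
There is $\varepsilon=\varepsilon(m,d,s,\Lambda)\in(0,1)$ with the following property. Let $u\in\widehat H^s_\Lambda(D_{10},\S^{d-1})$ satisfy \eqref{H}, and let $x\in D_2$.
\begin{enumerate}
\item If $m\ge q$ and $u$ is $(m-q+1,\varepsilon)$-symmetric on $D_r(x)$ for some $r\le1$, then $r_u(x)\ge\varepsilon r$.
\item If $m<q$, then $r_u(x)\ge\varepsilon$.
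\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that the claim fails for $\varepsilon_i=i^{-m-2}$, with data $u_i,x_i,r_i$. Put $v_i(y)=u_i(x_i+r_iy/i)$. Then $v_i$ satisfies \eqref{H} in $D_i$ and is $(m-q+1,1/i)$-symmetric on $D_1$. By (R2) and Lemma \ref{lem:limit}, a subsequence converges a.e. to a map $v$ that is weakly $s$-harmonic and stable in every ball.

By dominated convergence, $v_i^e\to v^e$ in $L^{\gamma_0}(B_1^+)$. So $v^e$ is a limit in $B_1^+$ of extensions of $(m-q+1)$-symmetric maps. After passing to a further subsequence, their invariant subspaces converge to a subspace $V$. Hence $\mathbf x\cdot\nabla v^e=0$ and $\nabla_Vv^e=0$ in $B_1^+$. By analyticity these identities hold in all of $\R^{m+1}_+$, so $v$ is $(m-q+1)$-symmetric.

By Lemma \ref{lem:cyl} and Theorem \ref{thm:liouville}, $v$ is constant. Lemma \ref{lem:limit} and (R3) then give $r_{v_i}(0)\ge\kappa_0$ for large $i$. Thus $r_{u_i}(x_i)\ge\kappa_0r_i/i>\varepsilon_ir_i$, a contradiction.

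(2) Suppose that $r_{u_i}(x_i)<i^{-2i}$. By (R1) and (R2), there is $j\in\{0,\dots,i-1\}$ such that
\[
\Theta(u_i,x_i,i^{-2j})-\Theta(u_i,x_i,i^{-2j-2})\le C/i .
\]
Put $v_i(y)=u_i(x_i+i^{-2j-1}y)$ and pass to a limit $v$ as before. By (R1) and Fatou's lemma, $\mathbf x\cdot\nabla v^e=0$. So $v$ is a stable cone on $\R^m$, and it is constant. We obtain $r_{u_i}(x_i)\ge\kappa_0i^{-2i+1}$ for large $i$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Cover $D_1$ by finitely many balls of radius $1/12$ and rescale. We may then assume that $u$ satisfies \eqref{H} in $D_{12}$. If $d\ge4$, Lemma \ref{lem:energy} bounds $\E_s(u,D_{10})$ by a constant depending only on $m$ and $s$. This removes the dependence on $\Lambda$.

Part (1) follows from Theorem \ref{thm:epsreg}(2) and the smoothness of $u$ off its singular set. For $m\ge q$, Theorem \ref{thm:epsreg}(1) gives
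\[
\mathcal B_r(u)\cap D_2\subset\mathcal S^{m-q}_{\varepsilon,r/\varepsilon}(u)\subset\mathcal S^{m-q}_{\eta,r/\varepsilon}(u)\qquad(0<r<\varepsilon,\ 0<\eta\le\varepsilon).
\]
The volume bounds now follow from Theorem \ref{thm:strata}; for $r\ge\varepsilon$ they are trivial. Moreover $\sing(u)\cap D_2\subset\bigcap_{r>0}\mathcal S^{m-q}_{\varepsilon,r}(u)$. For $s\ne1/2$ this gives rectifiability, and the bound on $\mathcal H^{m-q}$ follows from the volume bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Off the singular set, $|\nabla u|\le r_u^{-1}$. Theorem \ref{thm:vol} bounds the distribution function of $r_u^{-1}$ on $D_1$. Integrating this bound gives the $L^p$ estimates, and part (2) of that theorem is the weak $L^q$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Denote the map by $u$. By \eqref{eq:eig} it is weakly $s$-harmonic, with $\la_u=\mu_1|x'|^{-2s}$. Also $|\nabla u|=\sqrt{n-1}/|x'|$, which gives the last assertion. We use the sharp Hardy inequality in each spherical harmonic sector \cite{Ya}:
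\begin{equation}\label{eq:hardy}
[\phi]_s^2\ge\sum_{\ell\ge0}\nu_\ell\int_{\R^n}\frac{|\phi_\ell|^2}{|z|^{2s}}\,dz\ge H\int_{\R^n}\frac{|\phi|^2}{|z|^{2s}}\,dz\qquad(\phi\in H^s(\R^n)).
\end{equation}

Suppose that $n=n_*(s)$, so that $\mu_1\le H$. We argue as in the classical case \cite{JK}. If $u+\phi$ is a competitor, then $u\cdot\phi=-|\phi|^2/2$. By \eqref{eq:EL}, the energy changes by $\frac12([\phi]_s^2-\int\la_u|\phi|^2)$. This is nonnegative by \eqref{eq:hardy}, applied for each $x''$. So $u$ is minimizing.

Suppose that $n=d<n_*(s)$. For stability we may take $m=n$, by Lemma \ref{lem:cyl}. By \eqref{eq:hardy} it suffices to prove $\sum_\ell(\nu_\ell-\mu_1)\|\var_\ell\|^2\ge0$ for vector fields $\var$ tangent to $\Sigma$. Let $a=\bar\var$. The field $Z=(a\cdot x)x-a/n$ has degree $2$, and
\[
\langle\var,Z\rangle=-|a|^2/n,\qquad\|Z\|^2=(n-1)|a|^2/n^2 .
\]
So $\|\var_2\|^2\ge|a|^2/(n-1)$. Since $\nu_\ell\ge\mu_1$ for $\ell\ge1$, we only need $(n-1)H+\nu_2\ge n\mu_1$. As $\be>\frac12$, this follows from the concavity of $F$:
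\[
H\ge4^se^{F(\frac12)+F(\be-\frac12)}=\frac{n-1-2s}{n-1}\,\mu_1,\qquad
\nu_2\ge4^se^{F(\frac32)+F(\be+\frac12)}=(1+2s)\mu_1 .
\]

It remains to check stationarity. The first variation along a vector field $\Xi$ is linear in $\Xi$. By a change of variables it is bounded by $C\operatorname{Lip}(\Xi)\int_{\operatorname{spt}\Xi}\la_u$. It vanishes if $\Xi$ is supported in $\{x'\ne0\}$, where $u$ is a smooth solution. Cutting off $\Xi$ at distance $\varepsilon$ from $\{x'=0\}$ therefore bounds the first variation by $C\varepsilon^{n-2s-1}$. This tends to zero because $n\ge3$.
\end{proof}

\end{document}
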